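\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ul}{\underline}

\title{Hamilton-connectedness of Kneser graphs, Schrijver graphs and stable Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $s$-stable Kneser graph $S(n,k,s)$ is the disjointness graph of those $k$-subsets of $\Z_n$ whose elements have pairwise cyclic distance at least $s$. The cases $s=1$ and $s=2$ are the Kneser graphs and the Schrijver graphs. For $n\geq\max\{2,s\}k+1$, all of these graphs except the Petersen graph are known to have a Hamilton cycle. We prove that they have a Hamilton path between any two distinct vertices. The only exceptions are the Petersen graph and the odd cycles $S(2k+1,k,2)$ with $k\geq 2$. In particular, this answers M\"utze's question on the Hamilton-connectedness of Kneser graphs for all parameters.
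\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq 1$, $s\geq 1$ and $n\geq\max\{2,s\}k+1$. A subset of $\Z_n$ is \emph{$s$-stable} if any two of its elements have cyclic distance at least $s$. The vertices of the \emph{$s$-stable Kneser graph} $S(n,k,s)$ are the $s$-stable $k$-subsets of $\Z_n$, and two of them are adjacent if they are disjoint. For $s=1$ this is the \emph{Kneser graph} $K(n,k)$, whose chromatic number was determined by Lov\'asz~\cite{Lov}. For $s=2$ it is the \emph{Schrijver graph} $S(n,k)$, a vertex-critical subgraph of $K(n,k)$ with the same chromatic number~\cite{Sch}. The sparsest Kneser graphs $K(2k+1,k)$ are called \emph{odd graphs}.

Apart from the Petersen graph $K(5,2)$, all of these graphs have a Hamilton cycle. For odd graphs this is due to M\"utze, Nummenpalo and Walczak~\cite{MNW}, and the case of $K(2k+2,k)$ follows by a construction of Johnson~\cite{Joh}. Merino, M\"utze and Namrata~\cite{MMN} settled $K(n,k)$ for $n\geq 2k+3$. The case $s\geq 2$ was proved by M\"utze and Namrata~\cite{MN}, and independently by Ledezma and Pastine~\cite{LP}.

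A graph is \emph{Hamilton-connected} if any two distinct vertices are the ends of a Hamilton path. M\"utze~\cite{Mut} asked whether Kneser graphs have this stronger property. Brada\v{c} and Janzer~\cite{BJ} recently showed, as an application of their work on sublinear expanders, that $K(2k+t,k)$ is Hamilton-connected once $t$ exceeds a large absolute constant. In a related direction, Gregor, Merino and M\"utze~\cite{GMM} proved the bipartite analogue of Hamilton-connectedness for the middle levels graph. We are not aware of earlier results of this kind for $s\geq 2$.

We decide the question for every choice of the three parameters.

\begin{theorem}\label{thm:main}
Let $k\geq 1$, $s\geq 1$ and $n\geq\max\{2,s\}k+1$. The graph $S(n,k,s)$ is Hamilton-connected, unless $(n,k,s)=(5,2,1)$, or $s=2$, $k\geq 2$ and $n=2k+1$.
\end{theorem}

The excluded graphs are the Petersen graph and the odd cycles of length at least~5, and these are not Hamilton-connected. Taking the ends of the path to be adjacent recovers all Hamiltonicity theorems for $S(n,k,s)$ mentioned above. We state the case $s=1$ separately, as it answers M\"utze's question.

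\begin{theorem}\label{thm:kneser}
For all $k\geq 1$ and $n\geq 2k+1$ with $(n,k)\neq(5,2)$, the Kneser graph $K(n,k)$ is Hamilton-connected.
\end{theorem}

These are existence results. We do not claim an analogue of the algorithm of~\cite{MN}, which generates a Hamilton cycle for $s\geq 2$ in time $O(n)$ per vertex.

\subsection{Outline of this paper}

For $k=1$ all graphs are complete, so we assume $k\geq 2$. Section~\ref{sec:stable} proves Theorem~\ref{thm:main} for $s\geq 2$. Section~\ref{sec:kneser} uses the result for Schrijver graphs to prove Theorem~\ref{thm:kneser} for $n\geq 2k+2$, and Section~\ref{sec:odd} treats the odd graphs.

The three parts glue the cycle factors of~\cite{MN}, \cite{MMN} and~\cite{MNW}, respectively, and each section says what it takes from those papers. None of their Hamiltonicity theorems is used. In particular, Section~\ref{sec:kneser} contains a short proof that $K(n,k)$ is Hamiltonian for $n\geq 2k+2$. Besides the cycle factor in Lemma~\ref{lem:factor}, we rely on two classical facts.
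\begin{itemize}
\item (Chen and Quimpo~\cite{CQ}) A connected non-bipartite Cayley graph of a finite abelian group with degree at least~3 is Hamilton-connected.
\item (Ghouila-Houri~\cite{GH}) A loopless digraph on $N\geq 2$ nodes without parallel arcs, in which all in-degrees and out-degrees are at least $N/2$, has a directed Hamilton cycle.
\end{itemize}

\section{Proof of Theorem~\ref{thm:main} for $s\geq 2$}\label{sec:stable}

In this section $s\geq 2$, $n\geq\max\{sk+1,2k+2\}$ and $d:=n-sk$.

\subsection{Cycle factor and auxiliary tree}

Let $\sigma(x):=\{i+1\mid i\in x\}$. The orbits of $\sigma$ on the vertices are called \emph{necklaces}. The \emph{length} of a necklace is its number of vertices, which divides $n$. Since $x\cap\sigma(x)=\emptyset$ and $n>2k$, this length is at least~3. The edges $\{x,\sigma(x)\}$, called \emph{rotation edges}, therefore form a cycle on each necklace. This is the cycle factor of~\cite{MN}.

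Record the $k$ distances from each element of $x$ to the next one in cyclic order, and subtract $s$ from each. This identifies necklaces with vectors of $k$ non-negative integers of sum $d$, up to cyclic rotation. A necklace has length $n$ if and only if the $k$ rotations of its vector are distinct. We call the lexicographically largest rotation the \emph{label} of the necklace.

The next lemma combines the operation of pushing one element from~\cite{MN} with a parent rule familiar from the generation of necklaces~\cite{WS,RSW}.

\begin{lemma}\label{lem:tree}
There is a rooted tree $T$ on the set of necklaces with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every node has at most two children, and the root has at most one.
\item The root and all nodes that have a child have length $n$.
\item Any two adjacent nodes can be written as $A=\{a_i\mid i\in\Z\}$ and $B=\{b_i\mid i\in\Z\}$, where $a_{i+1}=\sigma(a_i)$, $b_{i+1}=\sigma(b_i)$, and $a_ib_i$ is an edge for all $i$.
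\end{enumerate}
\end{lemma}

\begin{proof}
The root has label $(d,0,\ldots,0)$. Any other label has the form $g=(\alpha,0^t,\beta,w)$ with $\alpha\geq\beta\geq 1$, $t\geq 0$ and a possibly empty sequence $w$. Let $g'$ be obtained by moving one unit from $\beta$ to the entry on its left.

We claim that $g'$ is strictly larger than its other $k-1$ rotations. If $t=0$, its first entry is the unique maximum. Otherwise $g'=(\alpha,0^{t-1},1,\beta-1,w)$. As $g$ is a label, each entry $\alpha$ of $g$ is followed by at least $t$ zeros. Hence so is each entry $\alpha$ of $g'$ that lies in $w$. If $\alpha=1$, then $\beta=\alpha$, and the new entry~1 is followed by at least $t+1$ zeros. So every other rotation of $g'$ that starts with $\alpha$ starts with $(\alpha,0^t)$, and the claim follows.

Thus $g'$ is the label of a necklace of length $n$, which we make the parent of $g$. Since $g'$ is lexicographically larger than $g$, this defines a tree, and (ii) holds. We recover $g$ from $g'$ by moving one unit to the right, either from the first or from the second nonzero entry. This gives~(i).

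Finally, there are vertices $x$ in the child and $y$ in the parent such that $y$ arises from $x$ by replacing one element $p$ by $p+1$, where the next element of $x$ is at least $s+1\geq 3$ steps after $p$. Then $x\cap\sigma(y)=\emptyset$, and rotating this edge gives~(iii).
\end{proof}

We call the edges $a_ib_i$ in (iii) \emph{rungs}. The two cycles together with the rungs are invariant under the index changes $i\mapsto c\pm i$. Let $\Delta$ be the maximum degree of $T$. Then $\Delta\leq 3$. If $s=2$ and $n\leq 8$, there are at most three necklaces, so $\Delta\leq 2$.

\subsection{Gluing the cycles together}

Consider a subtree $T'$ of $T$ that contains a necklace of length $n$, and let $V'$ be the union of its necklaces. We call $T'$ \emph{good} if for all distinct $u,v\in V'$ there is a $u$--$v$ path with vertex set $V'$ that contains more than $\deg_T(A)-\deg_{T'}(A)$ rotation edges of each node $A$ of $T'$.

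\begin{lemma}\label{lem:grow}
If $T'$ is good and $B\notin T'$ is adjacent to $A\in T'$, then $T'+B$ is good.
\end{lemma}

\begin{proof}
Either $A$ is the only node of $T'$ or it has degree at least~2 in $T$. In both cases it has length $n$. Let $\ell$ be the length of $B$, and use the notation of Lemma~\ref{lem:tree}~(iii). Below, paths through $V'$ are those provided by the goodness of $T'$.

If $u,v\notin B$, take a $u$--$v$ path through $V'$. It contains a rotation edge $a_ia_{i+1}$, which we replace by $a_i,b_i,b_{i-1},\ldots,b_{i+1-\ell},a_{i+1}$.

If $u=b_0$ and $v\notin B$, we may assume $v\neq a_{\ell-1}$, by reflecting the indices if necessary. Indeed, $a_{\ell-1}$ and $a_{1-\ell}$ can coincide only if $n$ divides $2\ell-2$, which is impossible as $\ell\geq 3$ divides $n$. Follow $b_0,b_1,\ldots,b_{\ell-1}$ by a path through $V'$ from $a_{\ell-1}$ to $v$.

If $u=b_0$ and $v=b_j$ with $0<j<\ell$, concatenate $b_0,\ldots,b_{j-1}$, a path through $V'$ from $a_{j-1}$ to $a_{\ell-1}$, and $b_{\ell-1},\ldots,b_j$.

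In each case at most one rotation edge of $A$ is lost, and at least $\ell-2$ rotation edges of $B$ are used. We have $\ell-2\geq\deg_T(B)$, because either $B$ is a leaf or $\ell=n\geq 6$.
\end{proof}

\begin{lemma}\label{lem:start}
The tree $T$ has a good subtree.
\end{lemma}

\begin{proof}
\emph{Case 1: $s\geq 3$.} We show that the root $\{a_i\}$ alone is good. Here $a_i$ is adjacent to $a_{i+1}$ and $a_{i+2}$, and $n\geq 7$. By symmetry let $u=a_0$ and $v=a_j$ with $1\leq j\leq n/2$. Visit the even indices in $\{0,\ldots,j-1\}$ in increasing order, then the odd ones in decreasing order, and then $n-1,n-2,\ldots,j$. This path has at least three rotation edges.

\emph{Case 2: $s=2$, and either $n$ is odd, or $n\equiv 2\pmod 4$ and $k$ is even.} Then some necklace $B$ other than the root has odd length $\ell$. For odd $n$ any such necklace will do, and one exists as $d\geq 2$. For even $n$ take the necklace of $y\cup\sigma^{n/2}(y)$ with $y=\{0,2,\ldots,k-2\}$. We show that $B$ and its parent $A$ form a good subtree.

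A \emph{zigzag} traverses consecutive rungs, using one rotation edge between each rung and the next. It ends on the necklace on which it started if and only if it has an even number of rungs. As $\ell$ is odd, shifting and reflecting the indices reduces the choice of $u,v$ to three cases.
\begin{itemize}
\item $u=a_0$ and $v=b_j$ with $j$ even and $0\leq j<\ell$. Zigzag from $a_0$ over the rungs $0,\ldots,j-1$ (none if $j=0$), and continue with $a_j,\ldots,a_{n-1},b_{\ell-1},\ldots,b_j$.
\item $u=b_0$ and $v=b_j$ with $j$ odd and $0<j<\ell$. Zigzag from $b_0$ over the rungs $0,\ldots,j-1$, and continue in the same way.
\item $u=a_0$ and $v=a_j$ with $0<j<n$, where the number $t\in\{1,\ldots,\ell\}$ congruent to $j$ modulo $\ell$ is odd. Take $a_n,a_{n-1},\ldots,a_{j+1}$ and then $b_{t+1},b_{t+2},\ldots,b_{\ell+1}=b_1$. Zigzag from there over the rungs $1,\ldots,t$, and finish with $a_{t+1},\ldots,a_j$.
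\end{itemize}
Each of these paths contains a rotation edge of $B$, which suffices if $\ell<n$, as $B$ is then a leaf. On a necklace of length $n$, every vertex lies on only one rung, so every inner vertex of the path is incident with a rotation edge of the path. This gives at least $\lceil(n-2)/2\rceil\geq\Delta$ rotation edges, as required.

\emph{Case 3: $s=2$, and either $n\equiv 0\pmod 4$, or $n\equiv 2\pmod 4$ and $k$ is odd.} Put $q:=\lfloor n/4\rfloor$ and
\[
M:=\{0,2,\ldots,2q-2\}\cup\{2q+1,2q+3,\ldots,n-3\}.
\]
This set has $n/2-1\geq k$ elements, and cyclically consecutive ones have distance 2 or~3. If $n=4q$, put $c:=n/2$. If $n=4q+2$, then $\sigma^{n/2}(M)=M$, and we put $c:=n/2+1$. In both cases $c$ is even and $M\cap\sigma^c(M)=\emptyset$.

Let $a_0$ consist of the $k$ smallest elements of $M$, and let $a_i:=\sigma^i(a_0)$. The necklace $A=\{a_i\}$ has length $n$. Indeed, if $k<n/2-1$, then $a_0$ has a unique longest gap. Otherwise $n=2k+2$ with $k$ odd, so $\gcd(n,k)=1$. Hence $A$ spans a copy of the Cayley graph of $\Z_n$ with generators $\pm1,\pm c$. This graph is connected, non-bipartite and of degree at least~3, so it has a Hamilton $u$--$v$ path by the Chen--Quimpo theorem. We need such a path with at least $\Delta+1$ rotation edges.

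If $n=4q$, the other edges form a perfect matching, so the path has at least $n/2-1\geq\Delta+1$ rotation edges.

If $n=4q+2$, then $n\geq 10$, and $a_i$ and $a_{i+n/2}$ have the same neighbors in the Cayley graph. Swap each such pair that contains neither $u$ nor $v$ independently with probability $1/2$. The result is again a Hamilton $u$--$v$ path. At most two edges of the path have both ends in the pairs of $u$ and $v$, and each other edge becomes a rotation edge with probability $1/2$. The expected number of rotation edges is therefore at least $(n-3)/2>3$, so some outcome has at least four.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $s\geq 2$]
By Lemmas~\ref{lem:start} and~\ref{lem:grow}, the whole tree $T$ is good. Consequently,
\begin{equation}\label{eq:strong}
\parbox{0.8\textwidth}{any two distinct vertices of $S(n,k,s)$ are joined by a Hamilton path that contains a rotation edge of every necklace.}\qedhere
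\end{equation}
\end{proof}

\section{Proof of Theorem~\ref{thm:kneser} for $n\geq 2k+2$}\label{sec:kneser}

In this section $d:=n-2k\geq 2$. We construct a cycle through exactly those vertices of $K(n,k)$ that are not 2-stable, and splice it into a Hamilton path of $S(n,k)$.

The cycle factor and the gluing 4-cycles come from~\cite{MMN}. So does the plan of changing the slowest `glider' at a fixed position until all 1s are consecutive. We replace the glider analysis of that paper by Lemmas~\ref{lem:density} and~\ref{lem:track}, and we allow connectors with more than two vertices.

\subsection{Cycle factor construction and invariants}

We view vertices as cyclic bitstrings. Following Greene and Kleitman~\cite{GK}, treat 1s as opening and 0s as closing brackets, and match them cyclically. This leaves $d$ unmatched 0s, which we write as ${-}$. Between consecutive unmatched positions lies a Dyck word, that is, a balanced bracket word, possibly the empty word $\epsilon$.

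Let $f(x)$ be obtained from $x$ by complementing all matched bits. Then $e(x):=\{x,f(x)\}$ is an edge. The map $f$ is a bijection, since matching in the opposite direction inverts it. It is also known as the periodic box-ball system~\cite{YT}. We write $C(x)$ for the orbit of $x$ under $f$.

\begin{lemma}\label{lem:density}
In every orbit $C$, each position holds a 1 in exactly $\frac kn|C|$ vertices.
\end{lemma}

\begin{proof}
The string $x$ has $10$ at positions $i,i+1$ if and only if $f(x)$ has $01$ there. The forward implication is clear. Conversely, if $f(x)_{i+1}=1$, then $x_{i+1}$ is a matched~0. So position $i$ is matched in $x$ too, and $f(x)_i=0$ forces $x_i=1$. Hence $10$ and $01$ occur equally often at these positions along $C$. It follows that positions $i$ and $i+1$ hold a 1 equally often, for every $i$.
\end{proof}

As $0<k/n<1/2$, we get $|C|\geq 3$. So the edges $e(x)$ form a cycle factor, and we identify each orbit with its cycle.

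The \emph{height} $h(x)$ is the maximum nesting depth of matched pairs. Equivalently, it is the maximum excess of 1s over 0s in a cyclic substring. Height~1 means that $x$ is 2-stable, and then $f(x)=\sigma(x)$. Height $k$ means that $x$ is an \emph{interval} $I_a:=\{a,\ldots,a+k-1\}$. A \emph{run} is a maximal cyclic substring of equal bits, where ${-}$ counts as~0. We write $r(x)$ for the minimum length of a run.

\begin{lemma}\label{lem:track}
The parameters $h$ and $r$ are constant on every cycle $C$ of the factor. Moreover, for any $r$ consecutive positions, some vertex of $C$ has a substring $1^r0^r{-}$ that starts at one of them.
\end{lemma}

\begin{proof}
The substring from the 0 of a deepest pair of $x$ to the 0 of the outermost pair around it is entirely matched, and it has excess $h(x)$ in $f(x)$. So $h(f(x))\geq h(x)$, and equality holds because $C$ is a cycle.

Let $r:=r(x)$. As $n\neq 2k$, not all runs have the same length. So some run of length $r$ is followed by a longer run. We call such a run \emph{short}. Let it start at position $a$. There are three cases.
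\begin{enumerate}[label=(\alph*)]
\item The run consists of 0s. It is preceded by at least $r$ many 1s, so the surrounding substring $10^r1^{r+1}$ is matched. It becomes $01^r0^{r+1}$ in $f(x)$.
\item The run consists of 1s, and the 0 at position $a+2r$ is matched. Its pair encloses position $a-1$, so the surrounding substring $01^r0^{r+1}$ is matched. It becomes $10^r1^{r+1}$ in $f(x)$.
\item The substring $1^r0^r{-}$ starts at $a$. In $f(x)$ it becomes $0^r1^r0$. Any further unmatched 0s and the next run of 1s of $x$ also give 0s in $f(x)$. So this run $1^r$ is followed by more than $r$ many 0s.
\end{enumerate}
In all cases $r(f(x))\leq r(x)$, so $r$ is constant on $C$. Furthermore, $f(x)$ again has a short run. It starts at $a$ in cases (a) and (b), and at $a+r$ in case~(c).

Follow this run under iteration of $f$. If case (c) occurred only finitely often, some position would eventually alternate between 0 and~1, contrary to Lemma~\ref{lem:density}. So case (c) occurs at all of the positions $a,a+r,a+2r,\ldots$, and the claim follows.
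\end{proof}

\subsection{Gluing the cycles together}

\subsubsection{Connectors}

Let $z$ be a cyclic string of length $n$ with $k-1$ many 1s. Let $q_i$, $i\in\Z_{d+2}$, be its unmatched positions in cyclic order, and let $u_i$ be the Dyck word between $q_i$ and $q_{i+1}$. Put $z^i:=z\cup\{q_i\}$. In $z^i$, position $q_i$ is matched with $q_{i+1}$, and the pairs of $z$ are unchanged. Hence $f(z^i)=f(z)\cup\{q_{i+1}\}$, and
\begin{gather}
z^i\text{ is adjacent to }f(z^j)\quad\Longleftrightarrow\quad j\neq i-1,\label{eq:adj}\\
h(z^i)=\max\{h(z),h(u_i)+1\}.\label{eq:height}
\end{gather}
Conversely, changing the 1 of an outermost pair of a vertex $x$ to 0 gives a string $z$ with $x=z^i$ for some $i$.

We call $z^i$ and $z^{i+1}$ \emph{consecutive}. A \emph{connector} is a subset of $\{z^i\mid i\in\Z_{d+2}\}$, for some $z$, that either consists of two non-consecutive elements or has at least four elements.

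\begin{lemma}\label{lem:absorb}
Let $\Gamma$ be a connector, and let $Z$ be a cycle in $K(n,k)$ whose vertex set is a union of orbits. Suppose that $Z$ meets $\Gamma$ and contains $e(x)$ for all $x\in\Gamma\cap V(Z)$. Let $F$ be the union of $Z$ and the cycles $C(x)$ with $x\in\Gamma\setminus V(Z)$. Then there is a cycle on $V(F)$ that contains all edges of $F$, except possibly the edges $e(x)$ with $x\in\Gamma$.
\end{lemma}

\begin{proof}
Let $A:=\Gamma\cap V(Z)$ and $B:=\Gamma\setminus A$. We may assume $B\neq\emptyset$. All new edges below exist by~\eqref{eq:adj}. If $a\in A$ and $b\in B$ are non-consecutive, we can \emph{splice in} $C(b)$ by replacing $e(a)$ with the path $a,f(b),f^2(b),\ldots,b,f(a)$.

If $B=\{b\}$, then some $a\in A$ is non-consecutive to $b$, and we splice in $C(b)$.

Let $B=\{b,b'\}$, so that $|A|\geq 2$. If $C(b)\neq C(b')$, pick $a\in A$, and choose the names so that the indices of $a,b,b'$ are in cyclic order. Replace $e(a)$ by
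\[
a,f(b),\ldots,b,f(b'),\ldots,b',f(a).
\]
If $C(b)=C(b')$, we splice in this cycle, unless every element of $A$ is consecutive to both $b$ and~$b'$. In that case $d=2$, and after shifting indices we have $A=\{z^0,z^2\}$ and $B=\{z^1,z^3\}$. Deleting $e(z^1)$ and $e(z^3)$ cuts $C(b)$ into two paths. We insert them by replacing $e(z^0)$ with $z^0,f(z^1),\ldots,z^3,f(z^0)$, and $e(z^2)$ with $z^2,f(z^3),\ldots,z^1,f(z^2)$.

Finally let $|B|\geq 3$. Pick $a\in A$, and delete from $F$ the edges $e(x)$ with $x\in B\cup\{a\}$. This leaves $N:=|B|+1\geq 4$ paths, each leading from some $f(x)$ to some $x'$ with $x,x'\in B\cup\{a\}$. Draw an arc from one path to another if the end of the first is adjacent to the start of the second. By~\eqref{eq:adj}, all in-degrees and out-degrees are at least $N-2\geq N/2$. By Ghouila-Houri's theorem the paths can be joined into one cycle.
\end{proof}

\subsubsection{Choosing disjoint connectors}

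The \emph{rank} of a vertex $x$ is the pair $(h(x),-r(x))$, ordered lexicographically. It is constant on every orbit. Let
\[
y^*:=1(10)^{k-1}0\,{-}^d,
\]
where the first 1 is at position~0.

\begin{lemma}\label{lem:family}
There is a set of pairwise disjoint connectors with the following properties.
\begin{enumerate}[label=(\roman*)]
\item All their elements have height at least~2.
\item Every orbit $C$ with $2\leq h<k$ meets a connector that contains a vertex of larger rank than~$C$.
\item No connector contains $y^*$ or an interval $I_a$ with $d+2\leq a\leq n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=2$ we take the empty set, so let $k\geq 3$. The \emph{pattern} of a vertex is its substring at positions $0,1,2$, where the symbol 0 now denotes a matched~0 only. A \emph{$t$-hill} is a substring $1^t0^t$ that is not enclosed by a further matched pair. Each position lies in at most one hill.

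\emph{Connectors of type I.} For every $z$ with $h(z)\geq 2$ in which $q_0=0$, $q_1=1$ and $q_2=2$ are unmatched, we take
\[
\Gamma(z):=\{z^{-1},z^0,z^1,z^2\}\cup\{z^j\mid h(u_j)=h(z)\}.
\]
As $d+2\geq 4$, the patterns of $z^{-1},z^0,z^1,z^2$ and of all other elements are, respectively,
\begin{equation}\label{eq:patterns}
0{-}{-},\qquad 10{-},\qquad {-}10,\qquad {-}{-}1,\qquad {-}{-}{-}.
\end{equation}
Each element determines $z$. In the first four cases the added pair is the one that meets the pattern. In the last case it is the unique outermost pair with nesting depth $h(z)+1$. So the connectors of type I are pairwise disjoint.

Let $C$ be an orbit with $r=1$ and $h\geq 2$. By Lemma~\ref{lem:track} it contains a vertex with pattern $10{-}$. By~\eqref{eq:height} this vertex is $z^0\in\Gamma(z)$ for some $z$ with $h(z)=h$, and $\Gamma(z)$ contains a vertex of height $h+1$. This proves (ii) for $r=1$.

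\emph{Connectors of type II.} Let $C$ be an orbit with $r\geq 2$ and $h<k$. By Lemma~\ref{lem:track} we can choose a vertex $x\in C$ with a substring $1^r0^r{-}$ such that position~0 is one of the 1s of this hill if $r$ is odd, and one of its 0s if $r$ is even. Change the first 1 of the hill to 0 to obtain $z$, with indices such that $x=z^0$. Then $u_1=\epsilon$. Put $y:=z^2$. From $q_0$ to $q_3$, the two vertices read
\begin{equation}\label{eq:xy}
x:\ \ 1^r0^r\,{-}\,u_2\,{-},\qquad\qquad y:\ \ {-}\,1^{r-1}0^{r-1}\,{-}\,1\,u_2\,0.
\end{equation}
We call $x$ a \emph{source} and $y$ its \emph{target}. As $x$ is not an interval, it has a second run of 1s, of length at least $r$. Hence $h(z)\geq r$, and \eqref{eq:height} gives $h(y)\geq h(z)=h(x)\geq 2$. Also $r(y)<r$, so $y$ has larger rank than $x$.

If position~0 is the last 0 of the hill of $x$ and $u_2=\epsilon$, then $z$ has pattern ${-}{-}{-}$, and $x$ and $y$ both lie in the connector $\Gamma(z)$ of type~I. In this case we add nothing. In all other cases we add $\{x,y\}$ as a connector of type~II. This establishes (i) and~(ii).

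\emph{Disjointness.} By~\eqref{eq:xy}, the pattern of a vertex in a connector of type II starts with $11$ or $00$, or it is one of $100$, $0{-}1$, ${-}11$. None of these occurs in~\eqref{eq:patterns}. So connectors of different types are disjoint.

Sources are distinct, since they lie in distinct orbits. In a source, position~0 is a 1 of a $t$-hill with $t$ odd or a 0 of a $t$-hill with $t$ even. In a target, it is a 1 of a $t$-hill with $t$ even, a 0 of a $t$-hill with $t$ odd, or unmatched. So no source is a target.

It remains to show that a target $y$ determines its source. By~\eqref{eq:xy} it suffices to locate the hill between $q_0$ and $q_1$. If position~0 is matched in $y$, it lies in this hill. Otherwise the hill lies directly before position~0 if $r$ is even, and directly after it if $r$ is odd. So a conflict requires that $y$ is the target of a source $x$ with even $r$ and of a source $x'$ with odd $r'\geq 3$. Around position~0, which is underlined, $y$ then reads
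\[
{-}\,1^{r-1}0^{r-1}\,\ul{{-}}\,1^{r'-1}0^{r'-1}\,{-}.
\]
For $x$ we get $u_2=1^{r'-2}0^{r'-2}$, so $r\leq r'-2$. Now consider~\eqref{eq:xy} for $x'$, with positions $q_i'$. All runs of 1s in $y$, except those starting at $q_0'+1$ and $q_2'$, are runs of $x'$ and have length at least $r'$. Hence the displayed run $1^{r-1}$ starts at $q_2'$. So the first and last displayed symbols both occupy position $q_1'$, and the two hills contain all 1s of $y$. This gives $k=r+r'-2<2r'$. However, $x'$ has two runs of 1s of length at least $r'$, a contradiction.

\emph{Property (iii).} Sources and targets have at least two runs of 1s, so they are not intervals. In an interval with a pattern from~\eqref{eq:patterns}, position~1 is unmatched, whereas it is matched in $I_a$ for $d+2\leq a\leq n+1$. Finally, $y^*$ has pattern $110$, which excludes type~I. Its position~0 is matched but lies in no hill, which excludes type~II.
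\end{proof}

\begin{lemma}\label{lem:rest}
There is a cycle in $K(n,k)$ that contains the edge $e(y^*)$ and whose vertices are exactly those of height at least~2.
\end{lemma}

\begin{proof}
As $f(I_a)=I_{a+k}$, the intervals form $g:=\gcd(n,k)$ orbits, one for each residue of $a$ modulo $g$. For $i=0,\ldots,g-2$ put $a:=d+2+i$ and $b:=a+k+1$, and replace $e(I_a)$ and $e(I_b)$ by the edges $I_aI_b$ and $I_{a+k}I_{b+k}$. These are edges because $d\geq 1$. All indices $a,b$ used are distinct and lie between $d+2$ and $n+1$, and $b\equiv a+1\pmod g$. So we obtain a single cycle $Z$ through all intervals.

We now enlarge $Z$ using the connectors of Lemma~\ref{lem:family}. We maintain that $V(Z)$ is a union of orbits of height at least~2 and contains all connectors used so far. We also maintain that $e(x)$ lies on $Z$ for every $x\in V(Z)$ that is neither in a used connector nor one of the intervals $I_a,I_b$ above.

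Among the orbits of height at least~2 outside $Z$, let $C$ have maximum rank. By~(ii), some connector meets both $C$ and $Z$, and it has not been used yet. By disjointness and~(iii), Lemma~\ref{lem:absorb} applies to it. This adds $C$ to $Z$, and by (i) it preserves our conditions. We repeat this until no such orbit is left.

The vertex $y^*$ lies in no connector. It is an interval only if $k=2$. Then $y^*=I_0$, and the only possible indices $a,b$ above are $n-2$ and $n+1$. So the final cycle contains $e(y^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kneser} for $n\geq 2k+2$]
The automorphisms of $K(n,k)$ act transitively on the pairs of vertices with a given intersection size. So for each $j\in\{0,\ldots,k-1\}$ it suffices to find one Hamilton path whose ends share $j$ elements. The sets
\[
\{1,3,\ldots,2k-1\}\quad\text{and}\quad\{1,3,\ldots,2j-1\}\cup\{2j+2,2j+4,\ldots,2k\}
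\]
are 2-stable and share $j$ elements. By~\eqref{eq:strong} they are joined by a Hamilton path $Q$ of $S(n,k)$ that contains a rotation edge of every necklace.

Let $z:={-}(10)^{k-1}{-}^{d+1}$ start at $q_0=0$. Then $z^0=y^*$, and $x:=z^2$ has height~1. After applying a power of $\sigma$ to $Q$, we may assume that $Q$ contains $e(x)=\{x,\sigma(x)\}$. Replace this edge by $x,f(y^*),\ldots,y^*,f(x)$, where the inner vertices run through the cycle of Lemma~\ref{lem:rest}. By~\eqref{eq:adj} the result is a Hamilton path of $K(n,k)$, and its ends share $j$ elements.
\end{proof}

\section{Proof of Theorem~\ref{thm:kneser} for odd graphs}\label{sec:odd}

Odd graphs have no 4-cycles, so we use the cycle factor and the gluing 6-cycles and 8-cycles of~\cite{MNW}. That paper joins all cycles of the factor along a spanning tree. We adapt its recursion to produce a forest with $m$ prescribed roots, and we chain the resulting $m$ cycles into a path whose ends share $m-1$ elements.

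\subsection{Cycle factor and flippable tuples}

Strings are now linear, with positions numbered from~1. We write $\overline x$ for the complement of $x$ and $\widetilde x$ for its reversed complement. Let $D_k$ be the set of Dyck words of length $2k$.

Let $G_k$ be the graph on the strings of length $2k$ with $k$ or $k+1$ many 1s, with an edge between strings that differ in one bit. Adding the edges $\{x,\overline x\}$ for all $x$ with $k$ many 1s gives a graph $G_k^+$. It is isomorphic to $K(2k+1,k)$: map $x$ to $x0$ if it has $k$ many 1s, and to $\overline x1$ otherwise.

For Dyck words $u,v$, define sequences of positions by $\pi(\epsilon):=()$ and
\begin{equation}\label{eq:pi}
\pi(1u0v):=\big(|u|+2,\ (|u|+2)-\pi(\widetilde u),\ 1,\ (|u|+2)+\pi(v)\big),
\end{equation}
where the arithmetic is entrywise. Let $P(x)$ be the path from $x$ to $\overline x$ that flips the bits in the order $\pi(x)$, and let $e(x,i)$ be its edge that flips bit $i$.

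\begin{lemma}[{\cite{MSW}; see \cite[Section~2]{MNW}}]\label{lem:factor}
The paths $P(x)$, $x\in D_k$, lie in $G_k$ and partition its vertex set.
\end{lemma}

Closing each path with the edge $\{x,\overline x\}$ gives a cycle factor of $G_k^+$.

A set $\tau=\{(x_1,i_1),\ldots,(x_\ell,i_\ell)\}$ with distinct $x_1,\ldots,x_\ell\in D_k$ is a \emph{flippable tuple} if $G_k$ has a $2\ell$-cycle in which the edges $e(x_j,i_j)$, in some order, are every second edge. We call $i_j$ the \emph{mark} of $x_j$ and indicate it by underlining. The following tuples from~\cite{MNW} are flippable, where $w$ is any Dyck word:
\begin{align*}
\alpha(w)&:=\{1w110\ul00,\ 1w1010\ul0,\ 1w\ul10010\},&
\beta&:=\{11100\ul0,\ 1011\ul00,\ \ul101010\},\\
\gamma&:=\{1\ul1001100,\ 1101100\ul0,\ 11101\ul000\},&
\delta&:=\{11100\ul0,\ 1101\ul00,\ 10\ul1100,\ \ul101010\}.
\end{align*}
One checks this from~\eqref{eq:pi} with the following cycles, each of which starts with a marked edge:
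\begin{align*}
\alpha(w):&\ (1w00101,1w00111,1w00110,1w10110,1w10100,1w10101),\\
\beta:&\ (111000,111001,011001,011011,011010,111010),\\
\gamma:&\ (11011100,10011100,10011101,10011001,11011001,11011000),\\
\delta:&\ (111000,111001,110001,110011,010011,011011,011010,111010).
\end{align*}

By~\eqref{eq:pi}, for Dyck words $u,x,v$ the path $P(uxv)$ contains the image of $P(x)$ under $y\mapsto\overline uyv$. Likewise, $P(1\widetilde x0)$ contains its image under $y\mapsto 1\widetilde y1$. So if $\tau$ is flippable, then so are
\[
u\tau v:=\{(uxv,|u|+i)\mid(x,i)\in\tau\}\quad\text{and}\quad
1\widetilde\tau0:=\{(1\widetilde x0,|x|+2-i)\mid(x,i)\in\tau\}.
\]
We apply these operations to sets of tuples elementwise.

\subsection{Gluing the cycles together}

A set of flippable tuples on $D_k$ is a \emph{forest} if no pair $(x,i)$ belongs to two of them and the incidence graph between words and tuples is acyclic. The components of this graph partition $D_k$. For $1\leq j\leq k$ put
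\[
a_{k,j}:=1(10)^{j-1}0(10)^{k-j}.
\]

\begin{lemma}\label{lem:forest}
For all $1\leq m\leq k$ with $(k,m)\neq(2,1)$ there is a forest $\cF_{k,m}$ on $D_k$ with exactly $m$ components, which contain $a_{k,1},\ldots,a_{k,m}$, respectively. It uses none of the pairs $(a_{k,j},2j)$ with $j\leq m$. If $m=2$, it also uses neither $(a_{k,2},1)$ nor $(a_{k,2},3)$.
\end{lemma}

\begin{proof}
We use induction on $k$. Take $\cF_{1,1}=\cF_{2,2}=\emptyset$ and
\[
\cF_{3,1}:=\{\alpha(\epsilon),\beta\},\qquad\cF_{3,2}:=\{\delta\},\qquad\cF_{3,3}:=\{\beta\}.
\]
Let $k\geq 5$; the case $k=4$ is treated at the end. Put $v_0:=(10)^{k-3}$. The set $D_k$ is partitioned into $10D_{k-1}$, $1100D_{k-2}$, and the \emph{blocks} $B(j,v):=1D_{j-1}0v$ with $3\leq j\leq k$ and $v\in D_{k-j}$. We take the following tuples.
\begin{enumerate}[label=(\arabic*)]
\item On $10D_{k-1}$ take $10\cF_{k-1,2}$. Its two components contain $101010v_0$ and $101100v_0$.
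\item On $1100D_{k-2}$ take $1100\cF_{k-2,1}$. Its single component contains $110010v_0$.
\item On the block $B(3,v_0)=\{111000v_0,110100v_0\}$ take nothing. On each block $B(j,(10)^{k-j})$ with $4\leq j\leq m$ take $1\widetilde{\cF}_{j-1,1}0(10)^{k-j}$. Its single component contains $a_{k,j}$.
\item On every other block $B(j,v)$ take $1\widetilde{\cF}_{j-1,2}0v$. With $w:=(10)^{j-3}$, its two components contain $1w11000v$ and $1w10100v$. Add the tuple $\alpha(w)v$. It attaches both components to the word $1w10010v$, which lies in $B(j-1,10v)$ if $j\geq 4$ and in $1100D_{k-2}$ if $j=3$.
\item Add $\cF_{3,\min\{m,3\}}v_0$.
\end{enumerate}
Each attachment in (4) leads to a smaller value of $j$. So after (1)--(4) the incidence graph is acyclic, and each component contains exactly one of the five words in $D_3v_0$ or one of $a_{k,4},\ldots,a_{k,m}$. Step (5) then produces the required components.

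It remains to check the marks. Those from (1) are at least~3, and those from (2) are at least~5. The forest inside a block $B(j,v)$ has its marks in $\{2,\ldots,2j-1\}$. The tuple $\alpha(w)v$ from (4) uses the pairs
\[
(1w11000v,\,2j-1),\qquad(1w10100v,\,2j),\qquad(1w10010v,\,2j-4).
\]
The first corresponds to $(a_{j-1,2},1)$, which $\cF_{j-1,2}$ avoids. The second has its mark outside the range just mentioned. For $j\geq 4$ the third corresponds to $(a_{j-2,1},2)$, which the forest inside $B(j-1,10v)$ avoids. For $j=3$ its mark is~2, which (2) does not use. If two of these $\alpha$-tuples share a word, its marks are $2j$ and $2j-2$ for some $j$. So no pair is used twice in (1)--(4).

For the words in $D_3v_0$, the possible marks are as follows.
\[
\begin{array}{l|ccccc}
 &111000v_0&110100v_0&110010v_0&101100v_0&101010v_0\\\hline
\text{in (1)--(4)}&\text{none}&4&\geq 5&\text{not }3,5&\geq 3\\
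\text{in (5)}&5,6&5,6&2&3,5&1
\end{array}
\]
The entry for $101100v_0$ holds because $\cF_{k-1,2}$ avoids $(a_{k-1,2},1)$ and $(a_{k-1,2},3)$. Hence we have a forest.

The table also shows that $a_{k,1}=101010v_0$ never has mark~2, and that $a_{k,2}=110010v_0$ never has mark 1, 3 or~4. If $m\geq 3$, then (5) adds only $\beta v_0$, so $a_{k,3}=110100v_0$ does not have mark~6. For $4\leq j\leq m$, the block of $a_{k,j}$ falls under (3), so $a_{k,j}$ does not have mark $2j$.

Finally let $k=4$. We keep (1) and (5), and again take nothing on $B(3,v_0)$. The six words outside $10D_3\cup D_3v_0$ are $11001100$ and the five words of $1D_30$. For them we use $\gamma$ and the tuples
\begin{align*}
1\widetilde\delta0&=\{1\ul1110000,\ 11\ul101000,\ 1110\ul0100,\ 110101\ul00\},\\
1\widetilde\beta0&=\{1\ul1110000,\ 11\ul100100,\ 110101\ul00\},\\
\alpha(10)&=\{110110\ul00,\ 1101010\ul0,\ 110\ul10010\}.
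\end{align*}
If $m=4$, take $\gamma$ and $1\widetilde\delta0$. They join the six words into one component, which contains $a_{4,4}=11010100$, and they avoid $(a_{4,4},8)$. If $m\leq 3$, take $\gamma$, $1\widetilde\beta0$ and $\alpha(10)$. They attach the six words to $a_{4,3}$, using its mark~4. In both cases no pair is used twice, and the table above remains valid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kneser} for $n=2k+1$]
Let $k\geq 3$ and $1\leq m\leq k$. Start with the cycle factor of $G_k^+$, and take the symmetric difference with the cycles of the tuples of $\cF_{k,m}$, one at a time. As $\cF_{k,m}$ is a forest, the marked edges of the next tuple are still present and lie on distinct cycles, so these cycles are merged into one. We end with a factor of $m$ cycles $Z_1,\ldots,Z_m$, where $Z_j$ contains the edge $e(a_{k,j},2j)$.

By~\eqref{eq:pi} this edge is the first one of $P(a_{k,j})$. It joins $a_{k,j}$ to
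\[
a'_j:=1(10)^{j-1}1(10)^{k-j}.
\]
Deleting it turns $Z_j$ into a path from $a_{k,j}$ to $a'_j$. For $j<k$, flipping bit $2j+1$ of $a'_j$ gives $a_{k,j+1}$. So the $m$ paths concatenate to a Hamilton path from $a_{k,1}$ to $a'_m$. In $K(2k+1,k)$ its ends are the sets
\[
\{1,3,\ldots,2k-1\}\quad\text{and}\quad\{3,5,\ldots,2m-1\}\cup\{2m+2,2m+4,\ldots,2k\}\cup\{2k+1\},
\]
which share $m-1$ elements. Thus every intersection size $0,\ldots,k-1$ occurs, and by symmetry $K(2k+1,k)$ is Hamilton-connected. This completes the proofs of Theorems~\ref{thm:kneser} and~\ref{thm:main}.
\end{proof}

\end{document}
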